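\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact theory of photon generation in a lossy cavity with a modulated inductive boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give an exact solution for a quarter-wave cavity terminated by a time-dependent inductance, such as a flux-pumped superconducting quantum interference device. All modes are retained, and neither the modulation nor the loss is assumed small. The pump waveform is an elliptic function, with free bias, frequency and depth, that is sinusoidal when the depth is small. All Floquet exponents follow from two theta-function equations. For pump frequencies below the free spectral range, we prove that at most one mode grows and find its threshold in closed form. Near threshold, vacuum and thermal fluctuations generate a comb of photons whose line strengths we obtain explicitly. The usual parametric oscillator is the weak-pump limit. For a lossless cavity, we also construct exact oscillating states with the full Josephson nonlinearity.
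\end{abstract}

\maketitle

The ground state of the electromagnetic field depends on the walls that confine it. When a wall changes faster than the field can follow, photons appear even if none were present. This is the dynamical Casimir effect (DCE) \cite{Moore}. A cavity accumulates the photons over many round trips. If only one of its modes takes part, it behaves as a parametric oscillator (PO) \cite{Dodonov}. In general, however, a changing boundary couples infinitely many modes.

For moving mirrors, this difficulty can sometimes be overcome by a good choice of the motion. Law found a nearly sinusoidal trajectory for which an ideal cavity is solvable \cite{Law}, and Lambrecht, Jaekel and Reynaud used a related motion to treat partly transmitting mirrors \cite{LJR}. Such solutions rest on ray tracing. They do not carry over to a reactive boundary, which stores energy and reflects each frequency with a different delay.

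The boundaries used in superconducting circuits are of this second kind. Wilson \textit{et al.} \cite{Wilson} terminated a quarter-wave cavity with a superconducting quantum interference device (SQUID), pumped it near twice the resonance frequency, and fitted the emitted power with a PO model. Vacuum radiation was later seen from a SQUID terminating an open line \cite{Johansson,Wilson2}. The theory of these boundaries has relied on expansions in the modulation \cite{Johansson,Silva}, on reductions to one or a few modes \cite{Fosco,WS,Ferreira}, or on numerical integration \cite{Lombardo,Bosco}. The reduction to one mode is a real restriction, because the modes are almost equally spaced. Wustmann and Shumeiko estimate that it requires a quality factor of at least about $10^3$ \cite{WS}. We know of no exact solution that keeps all modes of the pumped cavity.

In this work, we find one. We determine the Floquet spectrum of the linearized cavity at any pump frequency, depth and loss. For the resonance studied in Ref.~\cite{Wilson}, we then derive the exact oscillation threshold and the photon flux that diverges there. Finally, we construct nonlinear oscillating states. As in Law's solution, the price is a prescribed pump waveform.

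The cavity is a transmission line with impedance $Z_0$ and round-trip time $\tau$. Let $h(t)$ and $g(t)$ be the waves of superconducting phase that arrive at and leave the SQUID, and let $E(t)=Z_0/L_s(t)$, where $L_s$ is the SQUID inductance. We neglect the junction capacitance, as does the tuning curve of Ref.~\cite{Wilson}. Current conservation gives
\begin{equation}
g'-h'+E(t)\sin(g+h)=0 .
\label{nonlinear}
\end{equation}
We model the port at the other end by an impedance step, whose reflection amplitude $0<R\le1$ is independent of frequency. Small fields then obey
\begin{equation}
g'-h'+E\,(g+h)=0,\qquad h(t)=R\,g(t-\tau),
\label{cavity}
\end{equation}
in the absence of input. A mode with Floquet exponent $\mu$ is a solution with $g(t+T)=e^{\mu T}g(t)$, where $T=2\pi/\omega_p$ is the pump period. We choose the pump
\begin{equation}
E(t)=E_0+2\omega_p\sum_{n\ge1}\frac{\sin n\theta}{\sinh n\eta}\,\cos n(\omega_pt-\theta),
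\label{pump}
\end{equation}
where $\theta=\omega_p\tau/2$ is not a multiple of $\pi$. The bias $E_0>0$ and the depth parameter $q=e^{-\eta}\in(0,1)$ are free. The $n$th harmonic is of order $q^n$.

We use the standard theory of elliptic functions \cite{WW}. Put $H(s)=\vartheta_1(\pi s/T,q)$, $\Theta(s)=\vartheta_4(\pi s/T,q)$, $Z_1=H'/H$ and $Z=\Theta'/\Theta$. The zeros of $H$ form the lattice with periods $T$ and $2\varpi$, where $\varpi=i\eta/\omega_p$, and
\begin{equation}
H(t+\varpi)=iq^{-1/4}e^{-i\pi t/T}\,\Theta(t).
\label{shift}
\end{equation}
The Weierstrass function of this lattice satisfies $Z_1'=-\wp-c$, with $c$ constant. Jacobi functions have nome $q$, modulus $k$ and quarter period $K$, and $\kappa=2K/T$.

Since $Z(t)=\omega_p\sum_{n\ge1}\sin(n\omega_pt)/\sinh n\eta$, the pump equals $E_0+Z(t)-Z(t-\tau)$. In the variable $s=t+\varpi$ it is
\begin{align}
E&=E_0+Z_1(s)-Z_1(s-\tau)\nonumber\\
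&=s^{-1}+\epsilon+\wp(\tau)s+O(s^2),
\label{laurent}
\end{align}
where $\epsilon=E_0+Z_1(\tau)$ is a shifted bias. It is symmetric under $s\to\tau-s$. We also put $p=\wp(\tau)-\epsilon^2$.

Our first result is the spectrum. For complex $u$ off the lattice, let $z=\mu+Z_1(u)$ and
\begin{align}
f(s)&=\frac{H'(0)H(s+u)}{H(s)H(u)}\,e^{\mu s}\nonumber\\
&=s^{-1}+z+\tfrac12[z^2-\wp(u)]s+O(s^2).
\label{f}
\end{align}
\textit{A number $\mu$ is a Floquet exponent of the cavity if and only if, modulo $i\omega_p$ and for some $u$, it solves}
\begin{equation}
f(\tau)=R(\epsilon-z),\qquad Rf(-\tau)=-(\epsilon+z).
\label{modes}
\end{equation}
\textit{A corresponding mode is $g(t)=f(t+\varpi)$.} Because $f(s)f(-s)=\wp(u)-\wp(s)$, the product of these equations gives
\begin{equation}
z^2=\wp(u)-p .
\label{curve}
\end{equation}
The harmonics of the mode, $g=\sum_ng_ne^{(\mu+in\omega_p)t}$, are given by Kronecker's expansion \cite{Weil},
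\begin{equation}
g_n=\frac{\pi}{T}\,\frac{e^{\mu\varpi-i\pi u/T}}{\sin(\pi u/T+in\eta)} .
\label{harmonics}
\end{equation}

The ingredients come from the theory of integrable systems. The function (\ref{f}) is Hermite's ansatz for the Lam\'e equation \cite{WW}, as used by Krichever \cite{Krichever}. Up to a sign, the first equation in (\ref{cavity}) is the linear problem of the semi-discrete BKP equation. Rudneva and Zabrodin studied its elliptic solutions \cite{RZ}, and (\ref{modes}) corresponds to their residue conditions for a single uniformly moving pole. The third-order operator below, and the use of both periods, go back to Picard \cite{Picard}. What we add is the cavity formed by the delayed feedback, the proof that no exponent is missed, and the consequences for stability and radiation.

To see that (\ref{modes}) is sufficient, insert $f$ into (\ref{cavity}) and call the left side $G(s)$. The double poles cancel by (\ref{laurent}). The residues at $s=0$ and $s=\tau$ are $\epsilon+z+Rf(-\tau)$ and $R(\epsilon-z)-f(\tau)$. If both vanish, $G/f$ is elliptic with at most one simple pole per cell, so it is constant. It vanishes at $s=0$, and hence $G=0$. This holds for any complex $R\ne0$.

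For the converse, we use a symmetry of the cavity, the operator
\begin{equation}
B=\partial^3+V(s)\,\partial,\qquad V=3p-6\wp .
\label{B}
\end{equation}
Let $D$ denote delay by $\tau$. With $\varphi=g+h$ and $\chi=g-h$, the SQUID condition reads $\chi'=-E\varphi$. Equation (\ref{laurent}) implies $E'=\wp(s-\tau)-\wp(s)$ and, by comparison of Laurent series, $(E-\epsilon)^2=\wp(s)+\wp(s-\tau)+\wp(\tau)$. Therefore $V(s)$ and $V(s-\tau)$ equal $V_0\pm3E'$, where $V_0=6p+6\epsilon E-3E^2$. The pair $(Bg,DBD^{-1}h)$ has sum and difference
\begin{align*}
\hat\varphi&=\varphi'''+V_0\varphi'+3E'\chi',\\
\hat\chi&=\chi'''+V_0\chi'+3E'\varphi' .
\end{align*}
Substituting $\chi'=-E\varphi$, we find
\begin{equation}
\hat\chi'+E\hat\varphi=-\varphi\,(E''+V_0E+E^3)' .
\label{commute}
\end{equation}
Up to a constant, the bracket is $Y''-2Y^3+6\wp(\tau)Y$ with $Y=E-\epsilon$. By (\ref{laurent}) and the symmetry of $E$, it has no poles, so (\ref{commute}) vanishes. Thus $B$ commutes with the round-trip operator
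\begin{equation}
U=(\partial+E)^{-1}(\partial-E)D,
\label{U}
\end{equation}
in terms of which (\ref{cavity}) is $g=RUg$. Here both operators act on locally square-integrable functions of $t$ with a given multiplier $e^{\mu T}$. On this space $U$ is bounded unless $e^{(\mu+E_0)T}=1$, in which case we use $D^{-1}(\partial-E)^{-1}(\partial+E)$ instead.

An operator consisting of $\pm\partial^3$ and lower-order terms with smooth periodic coefficients has a compact resolvent on this space. By Keldysh's theorem, its generalized eigenfunctions are complete \cite{GK}. Applying this to the adjoint of $B$, we see that any nonzero mode has a nonzero component in some finite-dimensional spectral subspace of $B$. That component is again a mode. Hence, for some $\lambda$, the modes with this multiplier that satisfy $B\psi=\lambda\psi$ form a nonzero finite-dimensional space $N$.

All solutions of $B\psi=\lambda\psi$ are meromorphic in $s$. Indeed, the exponents at $s=0$ are $-1$, $0$ and $4$. In the series $\psi=\sum_{n\ge-1}\psi_ns^n$, the coefficients $\psi_{-1}$ and $\psi_0$ are free, and
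\begin{equation}
\psi_1=-\tfrac12p\,\psi_{-1},\qquad \psi_2=-\tfrac1{12}\lambda\,\psi_{-1}.
\label{frobenius}
\end{equation}
The only condition for the absence of logarithms arises at $n=4$. It is $6p\psi_2=\lambda\psi_1$, which follows from (\ref{frobenius}). The translation $M$ by $2\varpi$ therefore maps $N$ to itself and has an eigenvector there. This function has as many zeros as poles in a cell. If it had none, it would be an exponential, and (\ref{frobenius}) would make it a constant, which does not solve (\ref{cavity}). So it has one simple pole and one zero, and is a multiple of (\ref{f}). The residues of $G$ then give (\ref{modes}), completing the proof. We note that any $f$ obeying (\ref{curve}) is an eigenfunction of $B$, since $Bf$ then has at most a simple pole.

We now turn to the threshold. Assume $0<R<1$, $E(t)>0$ for all $t$, and $\tau<T$. The last condition puts $\omega_p$ below the free spectral range. It covers pumping at twice the fundamental frequency $\omega_0$, since $\omega_0\tan(\omega_0\tau/2)=E_0$. \textit{The cavity has a growing mode if and only if}
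\begin{equation}
\frac{\kappa\dn\kappa\tau}{\sn\kappa\tau}<\epsilon<\frac{\kappa}{\sn\kappa\tau}
\label{tongue}
\end{equation}
\textit{and $R>R_c$, where}
\begin{equation}
R_c=\frac{H'(0)\,\Theta(x-\tau)}{H(\tau)\,\Theta(x)\,[\epsilon+Z(x)]}<1
\label{Rc}
\end{equation}
\textit{and $x$ is the unique solution in $(0,T/2)$ of}
\begin{equation}
\epsilon^2=\frac{\kappa^2}{\sn^2\kappa\tau}-\kappa^2k^2\sn^2\kappa x+Z(x)^2 .
\label{x}
\end{equation}
\textit{There is then exactly one growing mode, and its multiplier is real and negative.} Letting $x$ vary traces the whole threshold curve. On it, the field is $g\propto H(t-x)/\Theta(t)$.

The proof begins by finding all marginal modes, those with $\re\mu=0$. For functions with reciprocal multipliers, let $[a,b]$ be the average of $ab'$ over a period. Two pairs that satisfy the SQUID condition obey $\varphi_1\chi_2'=\varphi_2\chi_1'$. Averaging gives
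\begin{equation}
[g_1,g_2]=[h_1,h_2].
\label{symplectic}
\end{equation}
For a marginal mode and its complex conjugate, this is the Manley--Rowe relation
\[
(1-R^2)\sum_n(\im\mu+n\omega_p)|g_n|^2=0 .
\]
We may take $\im u=2\beta|\varpi|$ with $0\le\beta<1$. By (\ref{harmonics}), $|g_n|^2$ is a strictly decreasing function of $|n+\beta|$. If $\beta=0$, then $\mu=0$ and $g\propto\Theta(t+u)/\Theta(t)>0$. This is impossible, because (\ref{cavity}) requires $E(g+h)$ to have zero mean. If $\beta>0$, we pair terms symmetrically about $n=0$, and then about $n=-1$. This shows that the weighted mean of $n$ lies in $(-1,0)$, so $0<\im\mu<\omega_p$.

Now follow $f(s)$ along the real interval $0<s<T$, where it has no zeros. Its phase starts at zero. By (\ref{shift}) and continuity in $\beta$, the phase of $H(s+u)$ changes by $-\pi$. The total phase change of $f$ is thus $T\im\mu-\pi$, which is less than $\pi$ in magnitude.

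This phase is also monotonic. First, $2\re u$ is not a multiple of $T$. Otherwise $f(-s)=-\overline{f(s)}$ for real $s$, $z$ is imaginary, and (\ref{modes}) forces $R=1$. The function $J=\im(\bar ff')$ therefore continues to a $T$-periodic meromorphic function that $M$ multiplies by $e^{-2i\omega_p\re u}=-e^{i\pi\alpha}$, with $|\alpha|<1$. By (\ref{f}) and (\ref{curve}), its principal part at $s=0$ is $s^{-2}\im z$. Liouville's theorem then gives
\begin{equation}
J=\sigma^2\,\im z\sum_{j=-\infty}^{\infty}e^{\alpha s_j}\,\frac{\cosh s_j-\alpha\sinh s_j}{\sinh^2s_j},
\end{equation}
where $s_j=\sigma(s+jT)$ and $\sigma=\pi/(2|\varpi|)$. Every term of the sum is positive. If $\im z\ne0$, it follows that $\im f(\tau)$ has the sign of $\im z$. But (\ref{modes}) says that $\im f(\tau)=-R\im z$. Hence $\im z=0$ and $f$ is real. Its zeros are then symmetric about the real axis, so $\beta=1/2$, and its phase change vanishes, so $\mu=i\omega_p/2$.

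The only candidates left have $u=\varpi+y$ with $y$ real, that is,
\begin{equation}
f_y(s)=\frac{H'(0)\Theta(s+y)}{H(s)\Theta(y)},\qquad z=Z(y).
\end{equation}
Since $f_y(\tau)>0>f_y(-\tau)$, Eq.~(\ref{modes}) requires $\epsilon>|z|$. Equation (\ref{curve}) becomes (\ref{x}) with $y=\pm x$ and $0\le x\le T/2$, and the endpoints give $R=1$. Inside this interval $Z>0$, and the addition formula gives $Z(x)+Z(T/2-x)=\kappa k^2\sn\kappa x\cn\kappa x/\dn\kappa x$. Also $Z'=\kappa^2\dn^2\kappa x-m$, with a constant $m>0$. Therefore
\begin{align}
z_u&\equiv\frac{\kappa^3k^2\sn\kappa x\,\cn\kappa x\,\dn\kappa x}{Z(x)}>\kappa^2\dn^2\kappa x,\nonumber\\
\mu_u&\equiv z_u-Z'(x)>m .
\label{slopes}
\end{align}
These are the derivatives of $z$ and $\mu$ with respect to $u$ along the curve (\ref{curve}). The right side of (\ref{x}) has derivative $-2Z\mu_u<0$. So $x$ exists precisely in the range (\ref{tongue}), and is unique. Equation (\ref{modes}) gives $R=R_c$ for $y=-x$ and $R=1/R_c$ for $y=x$.

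To see that $R_c<1$, we use Kronecker's series in the form
\[
\frac{T}{\pi}f_y(\tau)=\frac1{\sin\theta}+4\sum_{l\ \mathrm{odd}}\sum_{j\ge1}q^{jl}\sin(l\theta+j\omega_py),
\]
where $l\ge1$. The difference $f_x(\tau)-f_{-x}(\tau)$ is a series in $\cos l\theta$ with coefficients proportional to $\im(1-q^le^{i\omega_px})^{-1}>0$. At $\tau=0$ it equals $2Z(x)$, so it exceeds $-2Z(x)$ for $0<\tau<T$. By (\ref{modes}) it also equals $(\epsilon-Z)/R_c-R_c(\epsilon+Z)$, which would be at most $-2Z(x)$ if $R_c\ge1$. Thus a marginal mode exists only at $R=R_c$.

It remains to show that exactly one exponent crosses there. Let $g=f_{-x}$ and $\tilde g=f_x$, so that $Ug=g/R_c$, $U\tilde g=R_c\tilde g$ and $\tilde g(s)=-g(-s)$. Comparing poles and the values at $s=-u$ gives
\[
\tilde gg'-\tilde g'g=2z[\wp(s)-\wp(u)]-\wp'(u),
\]
with $u$ and $z$ those of $g$. The mean of $\wp$ is $-c$, so
\begin{equation}
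[\tilde g,g]=Z(x)\mu_u\ne0 .
\label{overlap}
\end{equation}
Consider the subspace of functions $a$ with $[\tilde g,a]=0$. It is invariant under $U$ by (\ref{symplectic}), and under the spectral projections of $B$ because $[Ba,b]=-[a,Bb]$. On eigenfunctions of $B$ it is also invariant under $M$, since $\tilde ga'$ has no residue by (\ref{frobenius}). If the eigenvalue $1/R_c$ of $U$ were not algebraically simple, this subspace would contain a marginal mode. Our completeness argument would then place $g$ in it, contradicting (\ref{overlap}). So the eigenvalue is simple. Its continuation in $\mu$ is $1/R(\mu)$, with $R(\mu)=f(\tau)/(\epsilon-z)$ evaluated along (\ref{curve}). Differentiating gives the effective round-trip time
\begin{align}
\tau_g\equiv\frac{d\ln R}{d\mu}={}&\frac1{\mu_u}\int_0^\tau[\mu_u+Z'(t-x)]\,dt\nonumber\\
&+\frac{z_u}{\mu_u[\epsilon+Z(x)]},
\label{delay}
\end{align}
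which is positive by (\ref{slopes}).

Finally, for $\re\mu\ge0$, the operator $U=D-2(\partial+E)^{-1}ED$ acting on $e^{-\mu t}g$ is analytic in $\mu$. It differs from $D$ by a compact operator, and its norm is $O(e^{-\tau\re\mu})$. Hence $1-RU$ is a Fredholm family for $R<1$. Its roots have bounded real part, and for small $R$ there are none. By the operator form of Rouch\'e's theorem \cite{GS}, their number modulo $i\omega_p$, counted with multiplicity, changes only when a root lies on $\re\mu=0$. This happens only at $R_c$, where (\ref{delay}) shows that one simple root enters. Being unique, its multiplier stays real, and therefore negative. This proves the threshold formula.

The PO emerges at weak pumping. Let $E_1\simeq4q\omega_p\sin\theta$ be the first harmonic of (\ref{pump}). To first order in $q$, Eqs.~(\ref{Rc}) and (\ref{x}) read
\begin{align}
2E_0-\omega_p\tan(\theta/2)&=E_1\cos\omega_px,\nonumber\\
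\omega_p(1-R_c)/(1+\cos\theta)&=E_1\sin\omega_px .
\label{PO}
\end{align}
The left sides measure detuning and damping. Eliminating $x$ gives $\zeta^2=1+\Omega^2$, the bifurcation condition of Ref.~\cite{Wilson} for the normalized drive $\zeta$ and detuning $\Omega$. We can also estimate when this limit fails. If the SQUID inductance is a small fraction $r$ of the line inductance and the quality factor is $Q$, Eq.~(\ref{PO}) puts the lowest threshold at $q\approx1/(4\pi^2Qr^3)$. For $r=0.04$, this is $0.04$ at $Q=10^4$ but $0.4$ at $Q=10^3$. In the second case $q$ is not small, although $E$ is modulated by only a few percent.

We can now calculate the radiation. With an input field at the port, $h=RDg+\sqrt{1-R^2}\,\varphi_{\rm in}$ and $\varphi_{\rm out}=\sqrt{1-R^2}\,Dg-R\varphi_{\rm in}$. The equations are linear, so they hold for the field operators. Below threshold, the scattering operator is
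\begin{equation}
S=D\,(U-R)(1-RU)^{-1}D^{-1}.
\end{equation}
It couples the frequencies $\nu_n+\delta$, where $\nu_n=(n+\frac12)\omega_p$. Let the input be thermal, with temperature $T_b$ and occupation $\bar n(\omega)$. The mean photon flux within $\omega_p/4$ of the line $\nu_j>0$ is
\begin{equation}
I_j=\int\frac{d\delta}{2\pi}\sum_n\frac{\nu_j+\delta}{|\nu_n+\delta|}\,|S_{jn}|^2\,N_n ,
\label{fluxdef}
\end{equation}
where $N_n=\bar n(|\nu_n+\delta|)$ for $n\ge0$, and $N_n=\bar n(|\nu_n+\delta|)+1$ for $n<0$.

Let $R$ approach $R_c$ from below at fixed pump, and put $\gamma=(R_c-R)/(R_c\tau_g)$. We have shown that the only singularity of $S$ comes from one simple eigenvalue of $U$, whose projector is $a\mapsto g[\tilde g,a]/[\tilde g,g]$. Up to an operator that stays uniformly bounded, $S$ therefore has matrix elements of modulus
\[
\frac{R_c^{-1}-R_c}{\tau_g|\gamma+i\delta|}\;\frac{|g_j\,\nu_n\,\tilde g_{-n-1}|}{Z(x)\mu_u}.
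\]
Equation (\ref{harmonics}) gives $|g_n|^2=|\tilde g_{-n-1}|^2=\omega_p^2W_n/2$, where
\begin{equation}
W_n=\frac1{\cosh(2n+1)\eta-\cos\omega_px}.
\end{equation}
The Lorentzian in (\ref{fluxdef}) integrates to $1/2\gamma$, and the cross terms grow at most logarithmically. We obtain
\begin{align}
I_j={}&\frac{\nu_jW_j}{8\gamma}\left[\frac{\omega_p^2(R_c^{-1}-R_c)}{\tau_gZ(x)\mu_u}\right]^2\nonumber\\
&\times\sum_{n\ge0}\nu_nW_n\coth\frac{\hbar\nu_n}{2k_BT_b}+O(|\ln\gamma\tau|).
\label{flux}
\end{align}
The coefficient of $1/\gamma$ is exact in the pump depth, loss and temperature.

The single critical mode thus radiates a comb. For small $q$, only the line at $\omega_p/2$ matters, and (\ref{flux}) reduces to the PO result $I_0=(\zeta\Gamma)^2(2\bar n+1)/2\gamma$, with $\Gamma$ the damping rate. At $x=T/4$, the ratio $I_1/I_0$ tends to $3\cosh\eta/\cosh3\eta$ at threshold, which is $0.55$ for $q=0.4$. As $q\to1$ at fixed $x/T$, the share of the lowest line tends to zero. Every $q$ and $x$ is compatible with $E(t)>0$ if $\tau$ is close enough to $T$, because $E_0$ then diverges while the modulation vanishes. The sum in (\ref{flux}) also separates the vacuum DCE from its thermal counterpart. The fraction of the divergent flux that comes from the vacuum is the same in every line, and is at least $\tanh(\hbar\omega_p/4k_BT_b)$.

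Above threshold, the sine in (\ref{nonlinear}) must be kept. For $R=1$, we can continue the marginal mode at $x=T/2$, which is $\cn\kappa t$, to finite amplitude. Write $y_1=\cn\kappa t$, $y_2=\cn\kappa(t-\tau)$, $X=y_1y_2$, $k'^2=1-k^2$, and
\[
a_0=\kappa\,\frac{\dn^2\kappa\tau-\cn\kappa\tau}{\sn\kappa\tau\,\dn\kappa\tau},\qquad
a_1=\kappa\,\frac{\sn\kappa\tau}{\dn\kappa\tau}.
\]
At this bias, the addition formulas turn (\ref{pump}) into $a_0+a_1k^2X$. Equation (\ref{cavity}) is then the first of the identities
\begin{align*}
y_1'-y_2'&=-(a_0+a_1k^2X)(y_1+y_2),\\
y_1'y_2^2-y_2'y_1^2&=(a_0X-a_1k'^2)(y_1+y_2).
\end{align*}
The second follows from the shift $t\to t+T/2+\varpi$, which replaces $y_i$ by $-ik'/(ky_i)$. Now take, for $0<A<1$,
\begin{equation}
g(t)=\pm2\arctan(A\cn\kappa t).
\label{state}
\end{equation}
After removing the common factor $\pm2A/[(1+A^2y_1^2)(1+A^2y_2^2)]$, the term $g'-h'$ is the first left side plus $A^2$ times the second, and $\sin(g+h)$ is $(y_1+y_2)(1-A^2X)$. Hence (\ref{state}) solves (\ref{nonlinear}) exactly for the $T$-periodic pump
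\begin{equation}
E(t)=a_0+a_1\,\frac{k^2X+k'^2A^2}{1-A^2X}.
\label{pump2}
\end{equation}
These are two states of period $2T$ and opposite sign, like those resolved in Ref.~\cite{Wilson}. To lowest order in $k^2$ and $A^2$, (\ref{pump2}) differs from the threshold pump only by a bias shift $a_1A^2$. The power is then linear in the distance from the bifurcation, as observed. At higher order the waveform depends on $A$, and we have not analyzed the stability of these states.

In conclusion, a lossy cavity with a modulated inductive boundary can be solved without isolating a mode. For the pump (\ref{pump}) below the free spectral range, one feature of the PO survives at every admissible depth and loss: the only instability is a single period-doubling mode. Its threshold and its radiation are given by (\ref{Rc}) and (\ref{flux}), of which the PO formulas are the leading terms in $q$.

These results are exact for the stated model. They do not cover a strictly sinusoidal pump of finite depth, the junction capacitance, or a frequency-dependent port. The capacitance in particular changes the mode spacing and would have to be included in a fit to existing data. A direct test would use a low-capacitance SQUID in a cavity of moderate $Q$, with the first few harmonics of (\ref{pump}) synthesized on the flux line. The limiting ratios $I_j/I_0=(2j+1)W_j/W_0$ are then independent of the temperature and of the overall gain of the amplifiers.

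\end{document}
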